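\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\w}{\omega}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks

\begin{document}

\title[Superposition of cnoidal waves and radiation]{Sharp superposition estimates for cnoidal waves and high frequency radiation in KdV}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the periodic KdV equation when the initial datum is a cnoidal wave plus a high frequency perturbation $g$. For $g$ of bounded energy, Erdo\u{g}an, Tzirakis and Zharnitsky showed that the perturbation follows the Airy flow up to an $L^2$ error $Ce^{Ct}\|g\|_{H^{-s}}$, $s<1/2$. We obtain the optimal bound $C(1+|t|)\|g\|_{H^{-1}}$, on any $L^2$ background. We then remove the restrictions on time and energy. Once the speed of the wave and the phases of the radiation are adjusted, the two superpose with $L^2$ error $O(\|g\|_{H^{-1}})$ for all time, for every small $g\in H^{-1}$. Finally, we bound the interaction of the two unadjusted KdV solutions by four terms, each of which is attained near every cnoidal wave.
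\end{abstract}

\maketitle

\section{Introduction}

The KdV equation
\begin{equation}\label{kdv}
q_t+q_{xxx}+qq_x=0,\qquad x\in\R/2\pi\mathbb Z,
\end{equation}
has a family of periodic traveling waves $\phi(x-ct)$, the cnoidal waves. They are orbitally stable \cite{McK}. Erdo\u{g}an, Tzirakis and Zharnitsky \cite{ETZ} considered perturbations $g$ which are not small but oscillate rapidly. Extending their work \cite{ETZ1} on the case $\phi=0$, they proved that if $\|g\|_{L^2}\les1$ and $\|g\|_{H^{-s}}\ll1$ for some $0<s<1/2$, then the solution with datum $\phi+g$ obeys
\begin{equation}\label{etz}
\|q(t)-\phi(\cdot-ct)-e^{tL}g\|_{L^2}\le Ce^{Ct}\|g\|_{H^{-s}},\qquad L=-\partial_x^3-\la\phi\ra\partial_x .
\end{equation}
Here $\la\cdot\ra$ is the mean over a period. For radiation at frequency $N$, this describes the solution up to times of order $\log N$.

The closest later results concern nonlinear smoothing. Erdo\u{g}an and Tzirakis \cite{ET} showed that the nonlinear part of an $L^2$ solution gains almost one derivative. Kappeler, Schaad and Topalov \cite{KST}, following a local result of Kuksin and Perelman \cite{KuP}, obtained a full derivative, uniformly in time, when the Airy frequencies are replaced by the KdV frequencies. Kappeler and Molnar \cite{KM} deduced the bound $C(1+|t|)$ in $H^1$ for the difference of the KdV and Airy evolutions. These are bounds for one solution, whereas \eqref{etz} measures the difference of two nonlinear parts. Interpolating them with a Lipschitz bound in $H^{-1}$ would give only $\|g\|_{H^{-1}}^{1/2}$, and only for bounded energy.

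Three other results are related. Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT} proved that, for bounded times and data bounded in $H^{-1/2}$, high frequencies have little effect on low ones. Oh \cite{Oh} proved local in time smoothing and Lipschitz estimates for data in $H^{-s}$, $s<1/2$. Kappeler and Montalto \cite{KMo} gave expansions to all orders near finite gap solutions, for perturbations that are small in $L^2$.

In this paper we find the optimal form of \eqref{etz}, and then remove the restrictions on time and on energy. Functions are real and have mean zero unless stated otherwise; Remark~\ref{rmk:mean} restores the means. We write $\|\cdot\|_s$ for the norm of the mean zero Sobolev space $H^s_0$, so that $\|\cdot\|_0$ is the $L^2$ norm. We put $L=-\partial_x^3$ and denote by $S_t$ the KdV flow, which is globally defined on $H_0^{-1}$ \cite{KT}.

\begin{theorem}\label{thm:airy}
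For each $M>0$ there are $\eps_0,C>0$ with the following property. If $\|f\|_0\le M$, $g\in H_0^{-1/3}$ and $\|g\|_{-1}\le\eps_0$, then for all $t\in\R$
\begin{equation}\label{airy}
\|S_t(f+g)-S_tf-e^{tL}g\|_0\le C(1+|t|)\big(\|g\|_{-1}+\|g\|_{-1/3}^3\big).
\end{equation}
Moreover, whenever $\|f\|_0,\|g\|_0\le M$,
\begin{equation}\label{airy2}
\|S_t(f+g)-S_tf-e^{tL}g\|_0\le C(1+|t|)\|g\|_{-1}.
\end{equation}
\end{theorem}

Thus \eqref{etz} holds with $1+|t|$ in place of $e^{Ct}$, for all $s\le1$, and with any $L^2$ solution in place of the cnoidal wave.

The growth in time and the regularity asked of $g$ both disappear if one lets the two components adjust their phases. To state this, recall that the Birkhoff map $\Phi$, a nonlinear version of the Fourier transform, conjugates KdV to the rotation $z_n\mapsto e^{it\w_n}z_n$. The frequencies $\w(q)=(\w_n(q))_{n\ne0}$ are odd in $n$ and depend only on the moduli $|z_m|$; see Theorem~\ref{thm:birk}. For a real odd sequence $\theta$, let $e^{i\theta}$ be the Fourier multiplier with symbol $e^{i\theta_n}$, and put
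\[
R_\theta=\Phi^{-1}\circ e^{i\theta}\circ\Phi,\qquad\text{so that}\qquad S_tq=R_{t\w(q)}q .
\]
The function $R_\theta g$ lies on the invariant torus of $g$. It has the same conserved quantities as $g$ and differs from it only in its phases.

\begin{theorem}\label{thm:all}
Every compact subset of $H_0^{-1}$ has a neighborhood $U$ in $H^{-1}_0$ such that, for $f,g\in U$, $\w=\w(f+g)$ and $\sigma\ge0$,
\begin{equation}\label{all}
\sup_{t\in\R}\|S_t(f+g)-R_{t\w}f-R_{t\w}g\|_\sigma\le C_{U,\sigma}\big(\|f\|_\sigma\|g\|_{-1}+\|f\|_0\|g\|_{\sigma-1}\big)
\end{equation}
whenever the norms on the right are finite.

In particular, let $\phi(x-ct)$ be a cnoidal wave. There are $\eps_0,C>0$ such that for every $g\in H_0^{-1}$ with $\|g\|_{-1}\le\eps_0$ there is a speed $\tilde c$ for which, with $\w=\w(\phi+g)$,
\begin{equation}\label{allcn}
\sup_{t\in\R}\|S_t(\phi+g)-\phi(\cdot-\tilde ct)-R_{t\w}g\|_0\le C\|g\|_{-1},
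\end{equation}
and $|\tilde c-c|\le C(\|g\|_{-3}+\|g\|_{-1}^2)$. One may replace $R_{t\w}g$ by the linear wave $\sum_kg_ke^{i(kx+\w_kt)}$ at the additional cost $C\|g\|_{-1/2}^2\le C\|g\|_0\|g\|_{-1}$.
\end{theorem}

The remainder in \eqref{allcn} is small in $L^2$ even when the solution is only a distribution in $H^{-1}$. The third theorem measures how much the two components influence each other when no phase is adjusted. Put
\[
\cE(t)=S_t(f+g)-S_tf-S_tg .
\]

\begin{theorem}\label{thm:int}
Let $f$ be smooth, for instance a cnoidal wave. There are $\eps_0,C>0$ such that for $g\in H_0^{-2/3}$ with $\|g\|_{-1}\le\eps_0$, and all $t\in\R$,
\begin{equation}\label{int}
\|\cE(t)\|_0\le C\Big(\|g\|_{-1}+|t|\,\|g\|_{-3}+|t|\,\|g\|_{-1}^2+|t|\,\|g\|_{-2/3}^3\Big).
\end{equation}
\end{theorem}

These estimates are optimal near every cnoidal wave.

\begin{theorem}\label{thm:sharp}
Let $f=\phi$ be a nonconstant cnoidal wave. Below, a sequence $g$ means a sequence of trigonometric polynomials with frequencies $|k|\sim N\to\infty$ and $\|g\|_{-1}\to0$.
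\begin{itemize}
\item[(i)] There are $t_0>0$ and a sequence $g$ with $\|g\|_0\sim1$ for which the left side of \eqref{airy} is comparable to $t\|g\|_{-1}$ when $t_0\le t\le N$. For each $s>1/3$ and $t>0$, it tends to infinity along a sequence with $\|g\|_{-s}\to0$.
\item[(ii)] There is a sequence $g$ with $\|g\|_0\sim1$ for which the two sides of \eqref{allcn} are comparable.
\item[(iii)] For each of the four terms on the right of \eqref{int}, there are a sequence $g$ and times $t_N$ for which $\|\cE(t_N)\|_0$ is comparable to that term, while the other three are of smaller order.
\item[(iv)] There are a sequence $g$ with $\|g\|_0\sim1$ and times $t_N\sim N^2$ with $\|\cE(t_N)\|_0\sim1$. For each $s>2/3$ and $t>0$, we have $\|\cE(t)\|_0\to\infty$ along a sequence with $\|g\|_{-s}\to0$.
\end{itemize}
\end{theorem}

In particular \eqref{etz} is false for $s>1$. For radiation of bounded energy at frequencies at least $N$, the Airy approximation holds for $|t|\ll N$, the superposition of the two KdV solutions holds for $|t|\ll N^2$, and neither range can be enlarged. The decomposition \eqref{allcn} holds for all time with error $O(1/N)$.

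Unlike the proof in \cite{ETZ}, ours uses integrability. Its constants come from compactness and are not explicit. The main observation is that the symplectic form of KdV puts $H^{-1}$ in duality with $L^2$. The differential of a symplectic diffeomorphism of $H^{-1}$ therefore acts on $L^2$, and as an operator on $L^2$ it depends smoothly on a base point which ranges over $H^{-1}$. A related remark, that a functional analytic on $H^{-1}$ has an $L^2$ valued Hamiltonian vector field, was used by Kappeler, Serier and Topalov \cite{KSeT}. Transposes of the differentials of canonical maps also play a role in \cite{KuP,KMo}.

\subsection{Cnoidal waves}\label{sec:cn}
Let $K,E$ be the complete elliptic integrals with parameter (squared modulus) $\mu\in(0,1)$. The nonconstant cnoidal waves with mean zero and minimal period $2\pi/p$, $p\in\mathbb N$, are the translates of
\begin{equation}\label{cn}
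\phi(x)=12\lambda^2\Big(\dn^2(\lambda x\,|\,\mu)-\frac EK\Big),\qquad\lambda=\frac{pK}{\pi},
\end{equation}
and their speed is $c=4\lambda^2(2-\mu-3E/K)$. We need three classical facts; see \cite{BF} for the elliptic identities.

First, $-\phi/6$ is a Lam\'e potential with exactly one open spectral gap \cite{Ince}. Second, the function \eqref{cn} is even and analytic, and its Fourier coefficients at the nonzero multiples of $p$ are positive. Hence $\la\phi^3\ra>0$. Third, the formulas
\begin{gather*}
\frac{dK}{d\mu}=\frac{E-(1-\mu)K}{2\mu(1-\mu)},\qquad\frac{dE}{d\mu}=\frac{E-K}{2\mu},\\
\la\dn^2\ra=\frac EK,\qquad3\la\dn^4\ra=2(2-\mu)\frac EK-(1-\mu)
\end{gather*}
give
\begin{equation}\label{speed}
\frac{dc}{d\mu}=\frac{2p^2\big(2(2-\mu)EK-(1-\mu)K^2-3E^2\big)}{\pi^2\mu(1-\mu)}=\frac{\la\phi^2\ra}{24\lambda^2\mu(1-\mu)}>0 .
\end{equation}

\subsection{Notation}
We set $e_k=e^{ikx}$, $u_k=\la ue_{-k}\ra$ and $\|u\|_s^2=\sum_{k\ne0}|k|^{2s}|u_k|^2$. The operator $\partial_x^{-1}$ gives the antiderivative with mean zero. The symplectic form is
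\[
\Omega(u,v)=\la v\,\partial_x^{-1}u\ra=\sum_{k\ne0}\frac{u_kv_{-k}}{ik}.
\]
It identifies $H_0^s$ isometrically with the dual of $H_0^{-1-s}$. Differentials are extended complex linearly when they are applied to $e_k$. The constants implicit in $\les$, $\sim$ and $O(\cdot)$ may depend on fixed data, such as $M$, $\sigma$, a compact set or a smooth background. They never depend on $g$, $t$, $\theta$ or a frequency.

\section{Proof of the Main Theorems}\label{sec:main}

We begin by explaining why it is enough to treat data with mean zero.

\begin{rmk}\label{rmk:mean}
For a constant $a$ we have $S_t(u+a)=a+(S_tu)(\cdot-at)$. Let $f,g$ have arbitrary means and put $L=-\partial_x^3-\la f+g\ra\partial_x$. Then
\[
S_t(f+g)-(S_tf)(\cdot-\la g\ra t)-e^{tL}g
\]
is a translate of the function estimated in Theorem~\ref{thm:airy} for $f-\la f\ra$ and $g-\la g\ra$. If $f$ is a cnoidal wave, omitting the shift $\la g\ra t$ costs $O(|t\la g\ra|)$. So \eqref{airy2} remains true in that case, with the full $H^{-1}$ norm of $g$.

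The mean of $g$ does have to be included in $L$. For $g=N^{-s}+\cos Nx$ and $t=\pi N^{s-1}$, $0<s<1$, leaving it out changes the sign of the oscillating part of $e^{tL}g$. Thus \eqref{etz} should be read with $\la g\ra=0$, which is the case written out in \cite{ETZ}.
\end{rmk}

The next theorem collects the published results that we use. They are transferred from the equation $u_t=-u_{xxx}+6uu_x$ with period one by the substitution $q(x,t)=-6(2\pi)^{-2}u(x/2\pi,t/(2\pi)^3)$. We weight the Birkhoff coordinates $z_n$ like Fourier coefficients and identify the sequence with $\sum z_ne_n$. Let $X$ be the space of sequences $I=(I_m)_{m\ge1}$ with norm $\sum|I_m|/m$, and let $X_+$ be its cone of nonnegative sequences. We write $\partial_m=\partial/\partial I_m$.

\begin{theorem}[\cite{KP,KMT,KT,KM}]\label{thm:birk}
There is a map $\Phi:H_0^{-1}\to H_0^{-1}$, $q\mapsto z$, with the following properties.
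\begin{itemize}
\item[(a)] For each integer $s\ge-1$, $\Phi$ is a real analytic diffeomorphism of $H_0^s$. Also $\Phi(0)=0$ and $d\Phi(0)=\mathrm{Id}$. One has $z_n=0$ exactly when the $|n|$th gap of $-\partial_x^2-q/6$ is closed.
\item[(b)] On $H^0_0$, the map $\Phi$ preserves the form $\Omega$ and the norm $\|\cdot\|_0$.
\item[(c)] On $H^1_0$, the suitably normalized KdV Hamiltonian is a real analytic function $\mathcal H$ of the actions $I_n=|z_n|^2/n$, $n\ge1$. Put $\w_n=\partial_n\mathcal H$ and $\nu_n=\w_n-n^3$. Then $\nu_n(0)=0$ and $\partial_m\nu_n(0)=-\frac16\delta_{mn}$.
\item[(d)] The map $I\mapsto(\nu_n(I)/n)_{n\ge1}$ extends analytically, with values in $\ell^\infty$, to a complex neighborhood of $X_+$.
\item[(e)] With $\w_{-n}=-\w_n$, one has $\Phi(S_tq)=e^{it\w(I(q))}\Phi(q)$ for all $q\in H^{-1}_0$.
\end{itemize}
\end{theorem}

Parts (a)--(c) are in \cite{KP} for $s\ge0$, and the extension to $H^{-1}_0$ is in \cite{KMT}; see also \cite[Theorem 1.1]{KM}. Part (d) is contained in \cite[Theorem 1.2(i)]{KM}, and (e) is from \cite{KT}. We write $\Psi=\Phi^{-1}$, and we regard $\w_n,\nu_n$ as functions of either $q$ or $I$.

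Differentiating the identity $\|\Phi(q)\|_0^2=\|q\|_0^2$ gives $\Omega(z_x,d\Phi(q)v)=\Omega(q_x,v)$. Since $\Phi$ is symplectic, $d\Phi(q)q_x=z_x$ for $q\in H^1_0$. Hence $\Phi$ commutes with translations. By (a) and Section~\ref{sec:cn}, a cnoidal wave of minimal period $2\pi/p$ therefore has $z_n\ne0$ exactly for $n=\pm p$, and
\begin{equation}\label{rotcn}
R_\theta\phi=\phi(\cdot+\theta_p/p),\qquad\w_p(\phi)=-pc .
\end{equation}

We say that an estimate holds \emph{near compact sets} if each compact set $\mathcal K$ in $H^{-1}_0$, or in $X_+$, admits an $\eta>0$ such that the estimate holds with a uniform constant at points within distance $\eta$ of $\mathcal K$. Sums, convex combinations, the family of all Fourier multipliers bounded by one, and the maps $\Phi$, $\Psi$, $q\mapsto I(q)$ send compact sets into compact sets. They also send small enough neighborhoods of the former into any given neighborhood of the latter. Each proof below composes finitely many of these operations, and we decrease $\eta$ accordingly without further comment.

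The following three propositions are proved in Sections~\ref{sec:dual} and~\ref{sec:freq}.

\begin{prop}\label{prop:map}
Let $F$ be $\Phi$, $\Psi$ or $R_\theta$, and set $B_F(f,g)=F(f+g)-F(f)-F(g)$. For $f,g$ near compact sets, for all $h\in H_0^{-1}$, and uniformly in $\theta$,
\begin{align}
\|F(f)-F(g)\|_s&\les\|f-g\|_s,\qquad-1\le s\le0,\label{m1}\\
\|B_F(f,g)\|_\sigma&\les\|f\|_\sigma\|g\|_{-1}+\|f\|_0\|g\|_{\sigma-1},\qquad\sigma\ge0,\label{m2}\\
\|F(g)-dF(0)g\|_0&\les\|g\|_{-1/2}^2,\label{m3}\\
\|(dF(f)-dF(0))h\|_0&\les\|f\|_0\|h\|_{-1},\label{m4}
\end{align}
and
\begin{equation}\label{m5}
\|B_F(f,g)-(dF(f)-dF(0))g\|_0\les\|f\|_0\|g\|_{-1}^2 .
\end{equation}
The size of the neighborhood does not depend on $s$ or $\sigma$.
\end{prop}

\begin{prop}\label{prop:freq}
For $I,I'\in X_+$ near compact sets, and $m,n\ge1$,
\begin{align}
|\nu_n(I)-\nu_n(I')|&\les\sum_l\min\Big(\frac nl,\frac ln\Big)|I_l-I_l'|,\label{f1}\\
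|\nu_n(I+I')-\nu_n(I)-\nu_n(I')|&\les\frac1n\Big(\sum_llI_l\Big)\Big(\sum_l\frac{I'_l}l\Big),\label{f2}\\
\big|\partial_m\nu_n(I)+\tfrac16\delta_{mn}\big|&\les\sum_l\min\Big(\frac l{mn},\frac1l\Big)I_l .\label{f3}
\end{align}
\end{prop}

\begin{prop}\label{prop:wkb}
If $f$ is smooth, then $\nu_n(f)=O(n^{-3})$. For a cnoidal wave,
\[
\nu_n(\phi)=-\frac{\la\phi^3\ra}{54n^3}+O(n^{-4}).
\]
\end{prop}

From now on we use the abbreviations
\[
z=\Phi(f),\qquad y=\Phi(g),\qquad b=B_\Phi(f,g),\qquad\zeta=y+b=\Phi(f+g)-z,
\]
and in this section $\eps=\|g\|_{-1}$. By \eqref{m1},
\begin{equation}\label{yz}
\|y\|_s+\|\zeta\|_s\les\|g\|_s,\qquad-1\le s\le0 .
\end{equation}
Since $\min(n/l,l/n)\le(n/l)^a$ for $|a|\le1$, the Cauchy--Schwarz inequality gives, for $-2\le r+s\le0$,
\begin{equation}\label{Lam}
\Lambda_n(u,v):=\sum_{l\ge1}\min\Big(\frac nl,\frac ln\Big)\frac{|u_l||v_l|}l\le n^{-1-r-s}\|u\|_r\|v\|_s .
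\end{equation}
Finally, \eqref{m1} for $\Psi$ shows that, near compact sets,
\begin{equation}\label{phase}
\|R_\theta u-R_{\theta'}u\|_0\les\big\|\big((\theta_n-\theta'_n)\Phi(u)_n\big)_n\big\|_{\ell^2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:airy}]
The ball $\|f\|_0\le M$ is compact in $H_0^{-1}$, so the propositions apply if $\eps_0=\eps_0(M)$ is small. With $\theta=t\w(f+g)$, write
\begin{equation}\label{split}
\begin{split}
S_t(f+g)-S_tf-e^{tL}g={}&B_{R_\theta}(f,g)+(R_\theta f-S_tf)\\
&+(R_\theta g-e^{i\theta}g)+(e^{i\theta}g-e^{tL}g).
\end{split}
\end{equation}
We have $dR_\theta(0)=e^{i\theta}$. By \eqref{m2} and \eqref{m3}, the first and third terms are $O(\eps)$ and $O(\|g\|_{-1/2}^2)$ in $L^2$. By \eqref{f1}, \eqref{yz} and \eqref{Lam},
\begin{align*}
|\w_n(f+g)-\w_n(f)|&\les\Lambda_n(z,\zeta)+\Lambda_n(\zeta,\zeta)\les\eps+\|g\|_{-1/2}^2,\\
|\nu_n(f+g)|&\les\Lambda_n(z,z)+\Lambda_n(\zeta,\zeta)\les n^{-1}+n^{-1/3}\|g\|_{-1/3}^2 .
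\end{align*}
The first line and \eqref{phase} bound the second term of \eqref{split} by a multiple of $|t|(\eps+\|g\|_{-1/2}^2)$. Since $e^{tL}$ has symbol $e^{itn^3}$, the second line bounds the fourth term by a multiple of $|t|(\eps+\|g\|_{-1/3}^3)$. Now \eqref{airy} follows from
\[
\|g\|_{-1/2}^2\le\|g\|_{-1}^{1/2}\|g\|_{-1/3}^{3/2}\le\|g\|_{-1}+\|g\|_{-1/3}^3 .
\]
As $\|g\|_{-1/3}^3\le\|g\|_0^2\|g\|_{-1}$, we obtain \eqref{airy2} when $\eps\le\eps_0$. When $\eps>\eps_0$, it suffices to note that the left side is at most $4M$.
\end{proof}

On a smooth background the frequency shifts are much smaller.

\begin{lemma}\label{lem:shift}
Let $f$ be smooth and $\eps$ small. Then for $n\ge1$
\begin{align}
\|y\|_{-3}+\|\zeta\|_{-3}&\les\|g\|_{-3}+\eps^2,\label{s1}\\
|\w_n(f+g)-\w_n(f)|&\les n\big(\|g\|_{-3}+\eps^2\big),\label{s2}\\
|\w_n(f+g)-\w_n(g)-\nu_n(f)|&\les n^{-1}\eps+n^{-2/3}\|g\|_{-2/3}^2 .\label{s3}
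\end{align}
\end{lemma}

\begin{proof}
For $u\in H^2_0$ we have $\Omega(u,d\Phi(f)g)=\Omega(d\Psi(z)u,g)$. This holds for $g\in H^0_0$ by Theorem~\ref{thm:birk}(b), and for $g\in H_0^{-1}$ by density. Since $d\Psi(z)$ is bounded on $H^2_0$, it follows that $\|d\Phi(f)g\|_{-3}\les\|g\|_{-3}$. Taylor's formula in $H_0^{-1}$ gives
\[
\|\zeta-d\Phi(f)g\|_{-1}+\|y-g\|_{-1}\les\eps^2,
\]
and \eqref{s1} follows. By \eqref{f1} and \eqref{Lam}, the left side of \eqref{s2} is bounded by a multiple of
\[
\Lambda_n(z,\zeta)+\Lambda_n(\zeta,\zeta)\le n\big(\|z\|_1\|\zeta\|_{-3}+\|\zeta\|_{-1}^2\big).
\]
This proves \eqref{s2}.

For \eqref{s3}, write $I(f+g)=I(f)+I(g)+D$, where
\begin{equation}\label{D}
lD_l=2\re(\bar z_l\zeta_l)+2\re(\bar y_lb_l)+|b_l|^2 .
\end{equation}
Apply \eqref{f1} to $I(f+g)$ and $I(f)+I(g)$, and \eqref{f2} to $I(f)$ and $I(g)$. The left side of \eqref{s3} is then bounded by a multiple of
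\begin{multline*}
\Lambda_n(z,\zeta)+\Lambda_n(b,b)+n^{-1}\|z\|_0^2\|y\|_{-1}^2+\Lambda_n(y,b)\\
\le n^{-1}\big(\|z\|_1\|\zeta\|_{-1}+\|b\|_0^2+\|z\|_0^2\|y\|_{-1}^2\big)+n^{-2/3}\|y\|_{-2/3}\|b\|_{1/3}.
\end{multline*}
By \eqref{m2}, $\|b\|_0\les\eps$ and $\|b\|_{1/3}\les\|g\|_{-2/3}$. Together with \eqref{yz}, this gives \eqref{s3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The function estimated in \eqref{all} is $B_{R_\theta}(f,g)$ with $\theta=t\w$. So \eqref{all} follows from \eqref{m2}, whose constant is independent of $\theta$. For a nonconstant cnoidal wave take the compact set $\{0,\phi\}$ and $\tilde c=-\w_p(\phi+g)/p$. By \eqref{rotcn}, $R_{t\w}\phi=\phi(\cdot-\tilde ct)$, which gives \eqref{allcn}. (If $\phi=0$, take $\tilde c=c$.) The bound for $\tilde c-c$ is \eqref{s2}, and the last assertion is \eqref{m3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
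With $\theta=t\w(f+g)$,
\[
\cE(t)-B_{R_\theta}(f,g)=(R_\theta f-R_{t\w(f)}f)+(R_\theta g-R_{t\w(g)}g).
\]
By \eqref{phase} and \eqref{s2}, the first difference on the right has $L^2$ norm $\les|t|\,\|z\|_1(\|g\|_{-3}+\eps^2)$. By \eqref{phase}, \eqref{s3} and Proposition~\ref{prop:wkb}, the second has norm
\[
\les|t|\big(\|y\|_{-3}+\eps\|y\|_{-1}+\|g\|_{-2/3}^2\|y\|_{-2/3}\big).
\]
Using \eqref{yz} and \eqref{s1}, we obtain
\begin{equation}\label{EB}
\|\cE(t)-B_{R_\theta}(f,g)\|_0\les|t|\big(\|g\|_{-3}+\eps^2+\|g\|_{-2/3}^3\big).
\end{equation}
Since $\|B_{R_\theta}(f,g)\|_0\les\eps$ by \eqref{m2}, the theorem follows.
\end{proof}

\section{Symplectic Duality}\label{sec:dual}

In this section we prove Proposition~\ref{prop:map}. A real analytic map has a bounded holomorphic extension to a uniform complex neighborhood of any compact set. By Cauchy's estimates, all derivatives of $\Phi$ and $\Psi$, as maps of $H_0^{-1}$, are therefore bounded near compact sets, with $\eta$ independent of the order. By the chain rule the same is true of $R_\theta$ and $R_\theta^{-1}=R_{-\theta}$, uniformly in $\theta$. Each of these maps $F$ fixes $0$, commutes with translations and restricts to a symplectic diffeomorphism of $H^0_0$.

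\begin{lemma}\label{lem:dual}
The map $q\mapsto dF(q)$ is smooth from $H_0^{-1}$ into the bounded operators on $H_0^0$. For $q$ near compact sets and each $m\ge0$,
\begin{equation}\label{key}
\|d^{m+1}F(q)[u,h_1,\dots,h_m]\|_0\le C_m\|u\|_0\prod_{i=1}^m\|h_i\|_{-1}.
\end{equation}
\end{lemma}

\begin{proof}
For a bounded operator $Y$ on $H_0^{-1}$, define $Y^\dagger$ on $H^0_0$ by
\[
\Omega(Y^\dagger u,v)=\Omega(u,Yv),\qquad u\in H_0^0,\ v\in H_0^{-1}.
\]
The map $Y\mapsto Y^\dagger$ is a linear isometry. Let $Y(q)=dF(q)^{-1}=d(F^{-1})(F(q))$. As an operator on $H_0^{-1}$, it depends smoothly on $q\in H_0^{-1}$, and all its derivatives are bounded near compact sets. Since $F$ is symplectic,
\[
\Omega(dF(q)u,v)=\Omega(u,Y(q)v),\qquad q,u,v\in H_0^0 .
\]
For fixed $u,v\in H^0_0$, both sides are continuous functions of $q\in H_0^{-1}$, because $\Omega$ is continuous on $H^{-1}_0\times H_0^0$ and on $H^0_0\times H_0^{-1}$. So the identity holds for all $q\in H_0^{-1}$. It says that the restriction of $dF(q)$ to $H_0^0$ equals $Y(q)^\dagger$. Differentiating in $q$, we get
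\[
d^{m+1}F(q)[u,h_1,\dots,h_m]=\big(d^mY(q)[h_1,\dots,h_m]\big)^\dagger u,
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:map}]
The integrals below converge in $H_0^{-1}$. Closed balls of $H^s_0$, $s\ge-1$, are closed and convex in $H_0^{-1}$, so bounds in $H_0^s$ pass from integrands to integrals.

The operator $dF(q)$ is bounded on $H_0^{-1}$ and, by \eqref{key}, on $H^0_0$. Interpolating and integrating along a segment gives \eqref{m1}. Next,
\begin{align}
B_F(f,g)&=\int_0^1\!\!\int_0^1d^2F(rf+r'g)[f,g]\,dr\,dr',\label{Bint}\\
(dF(f)-dF(0))h&=\int_0^1d^2F(rf)[f,h]\,dr .\notag
\end{align}
So \eqref{key} with $m=1$ gives \eqref{m4}, and \eqref{m2} for $\sigma=0$. Subtracting the two formulas with $h=g$, and using \eqref{key} with $m=2$, gives \eqref{m5}.

Let $P_j$ be the projection onto $0<|k|\le2^j$, so that $P_{-1}=0$. Let $\Delta_j=P_j-P_{j-1}$ for $j\ge0$. By the symmetry of $d^2F$, \eqref{key} and Young's inequality,
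\begin{align*}
\|d^2F(q)[g,g]\|_0&\les\sum_{i\le j}\|\Delta_ig\|_0\|\Delta_jg\|_{-1}\\
&\les\sum_{i\le j}2^{(i-j)/2}\|\Delta_ig\|_{-1/2}\|\Delta_jg\|_{-1/2}\les\|g\|_{-1/2}^2 .
\end{align*}
Taylor's formula now gives \eqref{m3}.

It remains to prove \eqref{m2} for $\sigma>0$. We combine translation invariance with the telescoping argument used by Meyer \cite{Me} for composition operators. Put
\[
G=d^2F(q)[f,g],\qquad G_j=d^2F(P_jq)[P_jf,P_jg].
\]
Then $G_{-1}=0$, and $G_j\to G$ in $L^2$ by Lemma~\ref{lem:dual}. With $P=P_{j-1}+r\Delta_j$, the difference $G_j-G_{j-1}$ is the integral over $0\le r\le1$ of
\[
d^3F(Pq)[Pf,Pg,\Delta_jq]+d^2F(Pq)[\Delta_jf,Pg]+d^2F(Pq)[Pf,\Delta_jg].
\]
By \eqref{key}, its $L^2$ norm is at most a multiple of
\[
\kappa_j=\|f\|_0\|g\|_{-1}\|\Delta_jq\|_{-1}+\|\Delta_jf\|_0\|g\|_{-1}+\|f\|_0\|\Delta_jg\|_{-1}.
\]
Since $F$ commutes with translations, for trigonometric polynomials $v,h_1,\dots,h_l$ we have
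\begin{align*}
\partial_x\big(d^lF(v)[h_1,\dots,h_l]\big)={}&d^{l+1}F(v)[h_1,\dots,h_l,\partial_xv]\\
&+\sum_{i=1}^ld^lF(v)[h_1,\dots,\partial_xh_i,\dots,h_l].
\end{align*}
All the polynomials occurring in $G_j-G_{j-1}$ have degree at most $2^j$, and $\|Pq\|_{-1}\les1$. So \eqref{key} shows that each derivative costs a factor $O(2^j)$. That is, $\|G_j-G_{j-1}\|_m\les2^{jm}\kappa_j$ for each integer $m\ge0$. Taking $m>\sigma$, we obtain
\[
2^{i\sigma}\|\Delta_iG\|_0\les\sum_j\min\big(2^{(i-j)\sigma},2^{(j-i)(m-\sigma)}\big)\,2^{j\sigma}\kappa_j .
\]
By Young's inequality,
\[
\|G\|_\sigma\les\|f\|_0\|g\|_{-1}\|q\|_{\sigma-1}+\|f\|_\sigma\|g\|_{-1}+\|f\|_0\|g\|_{\sigma-1}.
\]
We use this in \eqref{Bint}, where $\|q\|_{\sigma-1}\le\|f\|_{\sigma-1}+\|g\|_{\sigma-1}$. Interpolation gives $\|f\|_0\|f\|_{\sigma-1}\le\|f\|_{-1}\|f\|_\sigma$, and $\|f\|_{-1},\|g\|_{-1}\les1$. This proves \eqref{m2}.
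\end{proof}

\section{Proof of Propositions~\ref{prop:freq} and~\ref{prop:wkb}}\label{sec:freq}

\begin{proof}[Proof of Proposition~\ref{prop:freq}]
The $m$th coordinate vector has norm $1/m$ in $X$. So Theorem~\ref{thm:birk}(d) and Cauchy's estimates give, near compact sets,
\[
|\partial_m\nu_n|\les\frac nm,\qquad|\partial_l\partial_m\nu_n|\les\frac n{lm}.
\]
At finitely supported $I\in X_+$, these are second and third derivatives of $\mathcal H$, hence symmetric in their indices. By density they are symmetric on all of $X_+$. Therefore
\[
|\partial_m\nu_n|\les\min\Big(\frac nm,\frac mn\Big),\qquad
|\partial_l\partial_m\nu_n|\les\min\Big(\frac l{mn},\frac m{ln},\frac n{lm}\Big)\le\min\Big(\frac l{mn},\frac1l\Big).
\]
Integrating the first bound from $I$ to $I'$ gives \eqref{f1}. Integrating the second over the parallelogram spanned by $I$ and $I'$ gives \eqref{f2}. Integrating it from $0$ to $I$, and using Theorem~\ref{thm:birk}(c), gives \eqref{f3}.
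\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:wkb}]
We identify $\w_n$ as a rotation number of the linearized equation, and compute it with a WKB solution of the adjoint equation.

Let $z^{(n)}$ be $z=\Phi(f)$ with the modes $\pm n$ deleted, and let $\rho(t)=S_t\Psi(z^{(n)})$. By \eqref{f1}, the deletion changes $\nu_n$ by $O(|z_n|^2)$, which decays faster than any power of $n$. So we may let $\w_n,\nu_n$ denote the frequencies of $\rho$. The set $\{z':|z'_k|\le|z_k|\text{ for all }k\}$ is compact in every $H_0^s$. Hence $\rho$ and each of its derivatives in $x$ and $t$ are bounded, uniformly in $x$, $t$ and $n$.

Put $w(t)=e^{i\w_nt}\,d\Psi(\Phi(\rho(t)))e_n$. For small $\delta\in\mathbb C$, consider the KdV solution with datum $\Psi(z^{(n)}+\delta e_n+\bar\delta e_{-n})$. By \eqref{f1}, its frequencies differ from those of $\rho$ by $O(|\delta|^2)$, uniformly in the index. On bounded time intervals it therefore equals $\rho+2\re(\delta w)+O(|\delta|^2)$ in every $H^s_0$. Thus
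\[
w_t+w_{xxx}+(\rho w)_x=0 .
\]
By \eqref{m4}, $w(t)=e^{i\w_nt}(e_n+O_{L^2}(1/n))$, uniformly in $t$.

Let $\xi=-in$ and
\[
\psi=\exp\big(\xi x-\xi^3t+\partial_x^{-1}v\big),\qquad v=\sum_{j=1}^5a_j(x,t)\xi^{-j},
\]
where the $a_j$ have mean zero. Then $\psi_t+\psi_{xxx}+\rho\psi_x=\cR\psi$, with
\[
\cR=\partial_x^{-1}v_t+3\xi^2v+3\xi(v^2+v_x)+v^3+3vv_x+v_{xx}+\rho(\xi+v).
\]
The coefficient of $\xi^{2-j}$ in $\cR$ is $3a_j$ plus an expression in $\rho,a_1,\dots,a_{j-1}$. For $j=1,\dots,5$ in turn, choose $a_j$ so that this coefficient is independent of $x$. The resulting functions and their derivatives are uniformly bounded. Using \eqref{kdv} for $\rho_t$, one finds
\[
a_1=-\frac\rho3,\qquad a_2=\frac{\rho_x}3,\qquad a_3=-\frac{\rho_{xx}}3-\frac{\rho^2-\la\rho^2\ra}{18}.
\]
By construction $\cR=\la\cR\ra+O(n^{-4})$, and $\la\cR\ra=\la3\xi v^2+v^3+\rho v\ra$. The coefficients of $\xi^{-1}$, $\xi^{-2}$ and $\xi^{-3}$ in this mean are
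\begin{gather*}
\la3a_1^2+\rho a_1\ra=0,\qquad\la6a_1a_2+\rho a_2\ra=-\tfrac13\la\rho\rho_x\ra=0,\\
\la6a_1a_3+\rho a_3+3a_2^2+a_1^3\ra=\Big\la\frac{\rho\rho_{xx}}3+\frac{\rho^3}{18}+\frac{\rho_x^2}3-\frac{\rho^3}{27}\Big\ra=\frac{\la\rho^3\ra}{54}.
\end{gather*}

Now let $Z(t)=\la w\psi\ra$. Uniformly in $t$,
\[
Z(t)=e^{i\nu_nt}\big(1+O(1/n)\big),\qquad
Z'(t)=\la w\psi\cR\ra=\frac{\la\rho(t)^3\ra}{54\,in^3}Z(t)+O(n^{-4}).
\]
For large $n$, a continuous logarithm of $Z$ equals $i\nu_nt+O(1)$. Integrating $Z'/Z$ over $[0,t]$, we get
\[
\nu_n=-\frac1{54n^3}\cdot\frac1t\int_0^t\la\rho(\tau)^3\ra\,d\tau+O(n^{-4})+O(1/t).
\]
Let $t\to\infty$. This proves the first assertion. For a cnoidal wave and $n>p$ we have $\rho=\phi(\cdot-ct)$, which gives the second.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

After a translation, $\phi$ is given by \eqref{cn}, so that $\phi_{-p}=\phi_p>0$. Let $N\to\infty$ through the multiples of $2p$. Let $A=N^a$ with a fixed $a\in[-2,1)$, and put $\eps=A/N$. We take $g$ to be one of
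\[
g^0=2A\cos Nx,\qquad g^1=2A\cos(N+p)x,\qquad g^\pm=g^0\pm g^1 .
\]
In each case $\|g\|_s\sim AN^s$, and in particular $\|g\|_{-1}\sim\eps\to0$. We keep the notation $z,y,b,\zeta,D$ of Section~\ref{sec:main}, with $f=\phi$. Since $\|y-g\|_{-1}\les\eps^2$, we have $y_N=A(1+O(\eps))$ for $g=g^0,g^\pm$.

Consider the frequency shifts
\[
\alpha=\w_p(\phi+g)-\w_p(\phi),\qquad\beta=\w_N(\phi+g)-\w_N(g).
\]
By Lemma~\ref{lem:shift},
\begin{equation}\label{ab}
\alpha=O(AN^{-3}+\eps^2),\qquad\beta=\nu_N(\phi)+O(\eps/N+\eps^2).
\end{equation}

\begin{lemma}\label{lem:low}
For $g=g^0,g^\pm$ and all $t$,
\[
|e^{it\alpha}-1|+A|e^{it\beta}-1|\les\|\cE(t)\|_0+\eps .
\]
\end{lemma}

\begin{proof}
Let $\w=\w(\phi+g)$. By \eqref{m1}, $\|S_tg\|_{-1}\les\eps$. Applying \eqref{m2} to $B_\Phi(\phi,g)$ and $B_\Phi(S_t\phi,S_tg)$, we obtain
\begin{multline*}
\Phi(S_t(\phi+g))-\Phi(S_t\phi+S_tg)\\
=(e^{it\w}-e^{it\w(\phi)})z+(e^{it\w}-e^{it\w(g)})y+O_{L^2}(\eps).
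\end{multline*}
By \eqref{m1}, the left side has $L^2$ norm $\les\|\cE(t)\|_0$. Take the Fourier coefficients at $p$ and $N$, and use $z_p\ne0$, $y_p=O(\eps)$, $z_N=0$ and $|y_N|\sim A$.
\end{proof}

To compute the shifts we pass to the frame moving with the wave. There KdV is the flow of $V(q)=-q_{xxx}-qq_x+cq_x$, and
\[
V(\phi+h)=\cL h-\tfrac12(h^2)_x,\qquad\cL e_k=i(k^3+ck)e_k-(\phi e_k)_x .
\]
Note that $\|(\phi e_k)_x\|_{-1}\le\|\phi\|_0$ for all $k$.

\begin{lemma}\label{lem:T}
Let $T=d\Phi(\phi)$. Then
\[
(Te_{N+p})_N=\frac{\phi_{-p}}{3pN}+O(N^{-2}),\qquad(Te_{-N-p})_N=O(N^{-3}).
\]
The same formulas hold, uniformly, for all translates of $\phi$.
\end{lemma}

\begin{proof}
For smooth $q$, Theorem~\ref{thm:birk}(e) and translation invariance give
\[
(d\Phi(q)V(q))_N=i(\w_N(q)+cN)\Phi(q)_N .
\]
Differentiate at $q=\phi$, where $V$ and $\Phi_N$ vanish. We get $(T\cL e_k)_N=i(\w_N(\phi)+cN)(Te_k)_N$. By \eqref{m4}, $(T(\phi e_k)_x)_N=iN\phi_{N-k}+O(1)$. Therefore
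\[
\big(k^3+ck-\w_N(\phi)-cN\big)(Te_k)_N=N\phi_{N-k}+O(1).
\]
The first factor is $3pN^2+O(N)$ for $k=N+p$, and it is $-2N^3+O(N^2)$ for $k=-N-p$.
\end{proof}

\begin{lemma}\label{lem:ab}
Let $-1/2\le a<1$, and let $\alpha^\pm,\beta^\pm$ correspond to $g^\pm$. Then
\[
|\alpha^+-\alpha^-|\sim\eps^2,\qquad|\beta^+-\beta^-|\sim\eps^2 .
\]
\end{lemma}

\begin{proof}
The function $J=\w_p$ is analytic on $H_0^{-1}$ and depends only on the actions. At $\phi$, the differential of every action other than $I_p$ vanishes. Since $\|q\|_0^2=2\sum lI_l$, it follows that $dJ(\phi)h=\gamma\la\phi h\ra$ for some constant $\gamma$. Along the family \eqref{cn} we have $J=-pc$, so $\gamma\ne0$ by \eqref{speed}.

Let $Q=d^2J(\phi)$. As $J$ is conserved and translation invariant, $dJ(q)V(q)=0$ for smooth $q$. The quadratic part of this identity at $\phi$ reads
\[
Q[\cL u,v]+Q[u,\cL v]=\gamma\la\phi\,(uv)_x\ra .
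\]
Take $u=e_k$ and $v=e_l$ with $|k|=N+p$ and $|l|=N$. The form $Q$ is bounded on $H_0^{-1}\times H_0^{-1}$, so
\[
(k+l)(k^2-kl+l^2+c)\,Q[e_k,e_l]=\gamma(k+l)\phi_{-k-l}+O(1/N).
\]
Thus $Q[e_k,e_l]=\gamma\phi_p/(3N^2)+O(N^{-3})$ if $kl<0$, and $Q[e_k,e_l]=O(N^{-4})$ if $kl>0$. Taylor's formula and the rapid decay of $\phi_k$ give
\[
\alpha^+-\alpha^-=2\gamma\la\phi g^1\ra+2Q[g^0,g^1]+O(\eps^3)=\tfrac43\gamma\phi_p\eps^2+o(\eps^2).
\]

We turn to $\beta$. Because $2p$ divides $N$, the function $g^-$ is the translate of $g^+$ by $\pi/p$. So $g^+$ and $g^-$ have the same actions. With $I^\pm=I(\phi+g^\pm)$, this gives
\[
\beta^+-\beta^-=\nu_N(I^+)-\nu_N(I^-),\qquad I^+-I^-=D^+-D^- .
\]
Since $a\ge-1/2$, \eqref{s1} gives $|\zeta_p^\pm|\les\eps^2$. So by \eqref{D},
\[
\sum_l|D^\pm_l|\les|\zeta^\pm_p|+\|y^\pm\|_{-1}\|b^\pm\|_0+\|b^\pm\|_0^2\les\eps^2 .
\]
On the segment from $I^-$ to $I^+$ we have $I_p\les1$ and $\sum_{l\ne p}I_l/l\les\eps^2$. There \eqref{f3} gives $\partial_m\nu_N=-\frac16\delta_{mN}+O(N^{-1}+\eps^2)$, uniformly in $m$. Using \eqref{D} again, with $z_N=0$, $y_N^\pm=A(1+O(\eps))$ and $b_N^\pm=O(\eps)$, we obtain
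\[
\beta^+-\beta^-=-\tfrac16(D_N^+-D_N^-)+o(\eps^2)=-\tfrac13\eps\re(b_N^+-b_N^-)+o(\eps^2).
\]
Finally, by \eqref{m5} and Lemma~\ref{lem:T},
\[
b_N^+-b_N^-=2(Tg^1)_N+O(\eps^2)=\frac{2\phi_p}{3p}\eps+o(\eps).
\]
Hence $\beta^+-\beta^-=-\frac{2\phi_p}{9p}\eps^2+o(\eps^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The upper bounds have been proved, so only lower bounds are needed. Below, $c_0$ denotes a small positive constant.

\smallskip
\emph{The Airy approximation.} Take $g=g^0$ and $0\le a<1/2$. By Theorem~\ref{thm:birk}(c),(d), $\nu_N(g)=-\frac16I_N(g)+O(N\eps^4)$. By \eqref{ab} and Proposition~\ref{prop:wkb}, $\beta=O(\eps^2)$. Hence
\[
\nu_N(\phi+g)=-\frac{A^2}{6N}\big(1+o(1)\big).
\]
Consider the $N$th Fourier coefficient of \eqref{split}. The first and third terms contribute $O(A^2/N)$, and the second at most $2|\phi_N|$. The fourth has modulus $A|e^{it\nu_N(\phi+g)}-1|$. So the left side of \eqref{airy} is at least
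\[
c_0\,tA^3/N-CA^2/N,\qquad0\le t\le N/A^2 .
\]
The choices $a=0$ and $1/3<a<\min(s,1/2)$ prove (i).

\smallskip
\emph{The estimate \eqref{allcn} and the first term of \eqref{int}.} Take $g=g^1$, $A=1$, $\w=\w(\phi+g)$ and $\theta=t\w$. Then
\[
\Phi(S_t(\phi+g))-\Phi(R_\theta\phi+R_\theta g)=e^{i\theta}B_\Phi(\phi,g)-B_\Phi(R_\theta\phi,R_\theta g).
\]
By \eqref{m1}, the left side has $L^2$ norm $\les\|B_{R_\theta}(\phi,g)\|_0$. We have $\|R_\theta g-e^{i\theta}g\|_{-1}\les N^{-2}$, and $R_\theta\phi$ is a translate of $\phi$ whose coefficient at $-p$ is $e^{-i\theta_p}\phi_p$. So by \eqref{m4}, \eqref{m5} and Lemma~\ref{lem:T}, the $N$th coefficient of the right side is
\[
\frac{\phi_p}{3pN}\big(e^{i\theta_N}-e^{i(\theta_{N+p}-\theta_p)}\big)+O(N^{-2}).
\]
Since $\w_{N+p}-\w_N-\w_p=3pN^2+O(N)$, the two exponentials are opposite at some time $t_N\sim N^{-2}$. At that time $\|B_{R_\theta}(\phi,g)\|_0\gtrsim N^{-1}$, which proves (ii). By \eqref{EB}, also $\|\cE(t_N)\|_0\gtrsim N^{-1}$. The four terms of \eqref{int} have sizes $N^{-1}$, $N^{-5}$, $N^{-4}$, $N^{-4}$.

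\smallskip
\emph{The second term.} Take $g=g^0$ and $A=N^{-2}$. By \eqref{ab}, Proposition~\ref{prop:wkb} and $\la\phi^3\ra>0$, we have $|\beta|\sim N^{-3}$. At $t_N=\pi/|\beta|$, Lemma~\ref{lem:low} gives $\|\cE(t_N)\|_0\gtrsim N^{-2}$. The four terms have sizes $N^{-3}$, $N^{-2}$, $N^{-3}$, $N^{-5}$.

\smallskip
\emph{The third term.} Take $A=N^{-1/2}$. By \eqref{ab} and Lemma~\ref{lem:ab}, one of $g^\pm$ has $|\alpha|\sim\eps^2=N^{-3}$. At $t_N=\pi/|\alpha|$, Lemma~\ref{lem:low} gives $\|\cE(t_N)\|_0\gtrsim1$. The four terms have sizes $N^{-3/2}$, $N^{-1/2}$, $1$, $N^{-1/2}$.

\smallskip
\emph{The fourth term.} Take $0\le a<1$. By \eqref{ab}, Proposition~\ref{prop:wkb} and Lemma~\ref{lem:ab}, one of $g^\pm$ has $|\beta|\sim\eps^2$. For this choice Lemma~\ref{lem:low} gives
\begin{equation}\label{last}
\|\cE(t)\|_0\ge c_0\,tA^3/N^2-CA/N,\qquad0\le t\le c_0\eps^{-2}.
\end{equation}
At $t_N=c_0\eps^{-2}$ we get $\|\cE(t_N)\|_0\gtrsim A$, while the four terms have sizes $A/N$, $1/(AN)$, $1$, $A$. Any $a>0$ completes the proof of (iii), and $a=0$ gives the first assertion of (iv). For the second, fix $t>0$ and take $2/3<a<\min(s,1)$. Then $\|g\|_{-s}\to0$, and the right side of \eqref{last} tends to infinity.
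\end{proof}

\end{document}
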